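# A direct proof of Fehér's formula for the motivic Chern class of a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér expressed the equivariant motivic Chern class of an affine cone through the *reduced form* of the class of its projectivization. His proof is indirect: he shows that some linear formula exists and then identifies it by computing examples. We observe that taking the reduced form is a geometric operation: pull back to the blow-up of the origin and push forward to affine space. With this observation the formula can be read off the blow-up term by term, for any linear algebraic group.

## 1. The theorem

Let $V$ be an $(n+1)$-dimensional representation of a complex linear algebraic group $G$, and let $\mathbb P$ be the space of lines in $V$. The group $\Gamma=\mathbb C^*$ acts on $V$ by scalars. Let $t$ be the inverse of its standard character. In formulas we write all $\Gamma$-weights explicitly as powers of $t$, so the symbols $\mathcal O(k)$ and $V^*$ carry only their $G$-actions.

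Put $A=R(G)[y]$. The Thom isomorphism and the projective bundle theorem [CG, Ch. 5] give
$$
K_{\Gamma\times G}(V)[y]=A[t^{\pm1}],\qquad K_G(\mathbb P)[y]=\bigoplus_{j=0}^n A\cdot[\mathcal O(-j)].
$$
The **reduced form** of a class $\sum_{j=0}^n a_j[\mathcal O(-j)]$ is the polynomial $\sum_{j=0}^n a_jt^j$. The structure sheaf of the origin of $V$ has class $[0]=\sum_k(-t)^k[\Lambda^kV^*]$.

Let $X\subset\mathbb P$ be a $G$-invariant constructible set. We write

- $C_0X$ for its preimage in $V\setminus\{0\}$;
- $p_X(t)$ for the reduced form of its motivic Chern class $\mathrm{mC}_G(X\subset\mathbb P)$;
- $\chi_y^G(X)=\mathrm{mC}_G(X\to\mathrm{pt})\in A$ for its equivariant $\chi_y$-genus.

**Theorem.** *For every such $X$,*
$$
\mathrm{mC}_{\Gamma\times G}(C_0X\subset V)=(1+y)\bigl(p_X(t)-\chi_y^G(X)\,[0]\bigr). \tag{1}
$$
*If $G$ is connected, then $\chi_y^G(X)$ is the ordinary genus $\chi_y(X)\in\mathbb Z[y]$.*

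When $G$ is a torus, this is Fehér's projective to affine formula [F, §4.4] in full generality.

### Previous work

For the scalar action, Weber [W] computed the Hirzebruch class of an affine cone, which is the cohomological image of its motivic Chern class. Fehér, Rimányi and Weber [FRW2] used the blow-up of the origin to obtain degree and divisibility properties of the scalar-equivariant class. Fehér credits a special case of the $t=1$ specialization of (1) to Kőműves. More recently, Popa and Shen [PS] computed the Du Bois complexes of cones from the same blow-up, decomposing its cohomology by degree.

The only proof of the full torus-equivariant formula that I know is Fehér's. Besides the passage from smooth to constructible sets, it has three steps.

1. It embeds the blow-up in $\mathbb P\times V$ to obtain an integral formula involving the Euler class of the tautological quotient bundle. The integral is not evaluated, but it shows that the left side of (1) depends $A$-linearly on $p_X$.
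2. It verifies (1) for invariant linear subspaces $\mathbb P^k\subset\mathbb P$. This requires their motivic Chern classes, the reduced forms of those classes, their $\chi_y$-genera, and the classes of their cones.
3. It shows by specialization that these examples determine the linear map. (They form a basis over the fraction field of $A$.)

### What is new

We keep the blow-up and replace all three steps by the observation that the reduced form is a pull-back followed by a push-forward (Lemma 1). This needs only the cohomology of $\mathcal O(k)$ on projective space. No integral formula, test examples or independence argument remain. Since no invariant subspaces are needed, $G$ need not be a torus, or even connected.

The ingredients themselves are standard. Lemma 1 is an equivariant form of the classical computation of the direct images of small multiples of an exceptional divisor. Lemma 2 comes from the line bundle case of Verdier–Riemann–Roch [BSY; AMSS, Thm. 4.2]. The last sentence of the theorem is the known rigidity of $\chi_y$ [W, Thm. 7.2; FRW1, §2.5], which Fehér quotes. We prove all three, so that we assume nothing about motivic Chern classes beyond their defining properties.

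## 2. Motivic Chern classes

A $G$-variety means a reduced, invariant, locally closed subset of the projectivization of a representation. All maps are equivariant.

The motivic Chern class [BSY; FRW1, §§2.3–2.4] assigns to each map $Z\to M$, with $M$ smooth, an element $\mathrm{mC}(Z\to M)\in K_G(M)[y]$. It is characterized by three properties.

- **Additivity.** If $Y\subset Z$ is closed and invariant, then $\mathrm{mC}(Z\to M)=\mathrm{mC}(Y\to M)+\mathrm{mC}(Z\setminus Y\to M)$.
- **Functoriality.** If $g:M\to M'$ is a proper map of smooth varieties, then $g_*\mathrm{mC}(Z\to M)=\mathrm{mC}(Z\to M')$.
- **Normalization.** $\mathrm{mC}(\mathrm{id}_M)=\lambda_y\Omega_M:=\sum_p[\Omega^p_M]\,y^p$.

Additivity extends the definition to invariant constructible subsets of $M$. We use the usual reduction to the smooth case.

**(R)** *Two additive invariants of maps $f:Z\to M$ are equal if they agree whenever $Z$ is smooth and $f$ is proper.*

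Indeed, given $Z\subset\mathbb P(W)$, take the closure of the graph of $f$ in $\mathbb P(W)\times M$ and resolve its singularities equivariantly [K, Ch. 3]. The result is smooth, is proper over $M$, and shares a dense invariant open subset with $Z$. The complements of this subset have smaller dimension, so (R) follows by induction.

For $Z$ smooth and $f$ proper we have $\mathrm{mC}(f)=f_*\lambda_y\Omega_Z$. Hence, by (R), $\mathrm{mC}$ commutes with restriction along any homomorphism $G'\to G$.

## 3. The proof

Let $B=\{(\ell,v)\in\mathbb P\times V: v\in\ell\}$ be the blow-up of the origin, with its projections
$$
\mathbb P\xleftarrow{\ \pi\ }B\xrightarrow{\ b\ }V .
$$
The map $\pi$ is the tautological line bundle, with $\Gamma$ scaling the fibres. Let $i:\mathbb P\to B$ be its zero section. The map $b$ is proper and identifies $B\setminus i(\mathbb P)$ with $V\setminus\{0\}$.

**Lemma 1.** *The reduced form of any class $\xi\in K_G(\mathbb P)[y]$ is $b_*\pi^*\xi$.*

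*Proof.* It suffices to show that $b_*\pi^*[\mathcal O(-j)]=t^j$ for $0\le j\le n$. The variety $V$ and the map $\pi$ are affine, and $\pi_*\mathcal O_B=\bigoplus_{m\ge0}t^m\mathcal O(m)$. So $R^qb_*\pi^*\mathcal O(-j)$ is the sheaf associated with the $\mathbb C[V]$-module
$$
H^q\bigl(B,\pi^*\mathcal O(-j)\bigr)=\bigoplus_{m\ge0}t^m\,H^q\bigl(\mathbb P,\mathcal O(m-j)\bigr).
$$
For $k\ge-n$, the sheaf $\mathcal O(k)$ has no higher cohomology, and its space of sections is $\mathrm{Sym}^kV^*$, understood as zero if $k<0$ [H, Thm. III.5.1]. The module therefore vanishes for $q>0$. For $q=0$ it is the free module $\bigoplus_{k\ge0}t^{j+k}\,\mathrm{Sym}^kV^*=t^j\,\mathbb C[V]$. ∎

**Lemma 2.** *Let $\pi:L\to M$ be a line bundle on a smooth variety, equivariant for a linear algebraic group, with zero section $i$. Let $X\subset M$ be invariant and constructible. Put $\xi=\mathrm{mC}(X\subset M)$ and $u=\pi^*[L^*]$. Then*
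$$
\mathrm{mC}(\pi^{-1}X\subset L)=(1+yu)\,\pi^*\xi, \tag{2}
$$
$$
\mathrm{mC}(\pi^{-1}X\setminus i(X)\subset L)=(1+y)(\pi^*\xi-i_*\xi). \tag{3}
$$

*Proof.* We prove (2) with any map $f:Z\to M$ in place of the inclusion of $X$, and with $L_Z=Z\times_ML$ in place of $\pi^{-1}X$. By (R), we may take $Z$ smooth and $f$ proper. Let $\pi':L_Z\to Z$ and $f':L_Z\to L$ be the projections. The relative cotangent bundle of $\pi'$ is the line bundle $f'^*\pi^*L^*$, so
$$
\lambda_y\Omega_{L_Z}=(1+yf'^*u)\,\pi'^*\lambda_y\Omega_Z .
$$
Applying $f'_*$ gives (2), by the projection formula and flat base change $f'_*\pi'^*=\pi^*f_*$.

The zero section is cut out by the tautological section of $\pi^*L$, so $i_*1=1-u$. Hence
$$
\mathrm{mC}(i(X)\subset L)=i_*\xi=i_*i^*\pi^*\xi=(1-u)\,\pi^*\xi .
$$
Subtracting this from (2) leaves $(1+y)\,u\,\pi^*\xi=(1+y)(\pi^*\xi-i_*\xi)$. ∎

**Proof of the theorem.** Let $\xi=\mathrm{mC}_G(X\subset\mathbb P)$, with $\Gamma$ acting trivially. Apply (3) to $L=B$ and push forward by $b$:
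$$
\mathrm{mC}_{\Gamma\times G}(C_0X\subset V)=(1+y)\bigl(b_*\pi^*\xi-b_*i_*\xi\bigr).
$$
By Lemma 1, $b_*\pi^*\xi=p_X(t)$. The map $b\circ i$ collapses $\mathbb P$ to the origin, so $b_*i_*\xi=\chi_y^G(X)[0]$. This proves (1).

Now let $G$ be connected. By (R), it suffices to prove $\chi_y^G(Z)=\chi_y(Z)$ for $Z$ smooth and projective. Each element of $G$ acts on $Z$ by a map homotopic to the identity. It therefore acts trivially on $H^{p+q}(Z,\mathbb C)$, and so on the Hodge summand $H^q(Z,\Omega^p_Z)$. Thus $\chi_y^G(Z)=\sum_{p,q}(-1)^q[H^q(Z,\Omega_Z^p)]\,y^p=\chi_y(Z)$. ∎

## 4. Fehér's other cone formulas

The other cone formulas for motivic Chern classes in [F] follow from (1). Fehér proves the second and third ones below separately, using transversal pull-back results for motivic Segre classes. Those results are not needed here.

### Forgetting the scalars [F, §4.4]

Restricting from $\Gamma\times G$ to $G$ sets $t=1$, so
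$$
\mathrm{mC}_G(C_0X\subset V)=(1+y)\bigl(p_X(1)-\chi^G_y(X)\,[0]|_{t=1}\bigr).
$$

### Affine to projective [F, §4.3.2]

The substitution $t\mapsto[\mathcal O(-1)]$ sends $[0]$ to zero, because the Koszul complex on $\mathbb P$ is exact. So (1) gives
$$
(1+y)\,\mathrm{mC}_G(X\subset\mathbb P)=\mathrm{mC}_{\Gamma\times G}(C_0X\subset V)\big|_{t=[\mathcal O(-1)]}. \tag{4}
$$
Suppose that $G=T$ is a torus with coordinate characters $\alpha_1,\dots,\alpha_r$, and that $\varphi(z)=(z^{w_1},\dots,z^{w_r})\in T$ acts on $V$ as the scalar $z^q$, where $q\neq0$. Write $F(t;\alpha_k)$ for the left side of (1).

The endomorphisms $(z,g)\mapsto(z^q,g)$ and $(z,g)\mapsto(1,\varphi(z)g)$ of $\Gamma\times T$ induce the same action on $V$. Hence $F(t^q;\alpha_k)=F(1;\alpha_kt^{-w_k})$, and (4) becomes Fehér's formula
$$
(1+y)\,\mathrm{mC}_T(X\subset\mathbb P)=\mathrm{mC}_T(C_0X\subset V)\big|_{\alpha_k\mapsto\alpha_kt^{-w_k/q}},\qquad t=[\mathcal O(-1)].
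$$

### Projective cones [F, §3.1]

Let $G$ be trivial. Put $H=1-t$ and $c_X=1-(1+y)\chi_y(X)$. By (1), the cone $CX=C_0X\cup\{0\}$ has class $(1+y)p_X+c_XH^{n+1}$.

The projective cone $\hat X\subset\mathbb P^{n+1}$ satisfies $C\hat X=CX\times\mathbb C$. Applying (2) to $V\times\mathbb C\to V$, where $u=t$, gives
$$
(1+y)\,p_{\hat X}+c_{\hat X}H^{n+2}=(1+y-yH)\bigl((1+y)\,p_X+c_XH^{n+1}\bigr).
$$
Compare the terms of degree at most $n+1$ in $H$ and cancel $1+y$. The result is Fehér's formula
$$
p_{\hat X}=(1+y-yH)\,p_X+c_XH^{n+1}. \tag{5}
$$

Finally, (5) gives his example of a variety with three different $K$-classes. Let $X$ be a smooth plane curve of degree $d$, and consider the coefficient of $H^3$ in each of the following classes in $K(\mathbb P^3)$.

- For the motivic class $\mathrm{mC}(\hat X)|_{y=0}$, it is $1-\chi(\mathcal O_X)=\binom{d-1}{2}$ by (5).
- For the push-forward of the structure sheaf of the resolution obtained by blowing up the vertex, it is $0$. Indeed, the resolution replaces a point by $X$, which by additivity adds $(\chi(\mathcal O_X)-1)H^3$ to the motivic class.
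- For the sheaf class $[\mathcal O_{\hat X}]=1-(1-H)^d$, it is $\binom d3$.

These three numbers are distinct for $d\ge4$.
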